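\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\1}{\mathbf 1}
\newcommand\id{\operatorname{id}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\Irr{\operatorname{Irr}}
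\newcommand\cd{\operatorname{c.d.}}
\newcommand\Pt{\operatorname{Pt}}
\newcommand\fpr{\operatorname{fpr}}

\begin{document}
\title[Fusion categories with $p$-power degrees]{On fusion categories whose irreducible degrees are powers of a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fusion categories whose irreducible degrees are all powers of a given prime $p$, without assuming a braiding. They are weakly group-theoretical, they are solvable if their dimension is odd, and they are nilpotent or group-theoretical if the degrees are $1$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. For a fusion category $\C$, write $\Irr(\C)$ for the set of classes of simple objects and $G(\C)$ for the group of classes of invertible objects. The \emph{irreducible degrees} of $\C$ are the elements of
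\begin{equation*}\cd(\C)=\{\FPdim X :\, X\in \Irr(\C)\}.\end{equation*}
Given a prime $p$, we say that $\C$ has \emph{$p$-power degrees} if $\cd(\C)\subseteq\{p^m:\, m\geq 0\}$.

\medbreak For a finite group $G$, the category $\Rep G$ has $p$-power degrees exactly when $G$ has an abelian normal $p$-complement \cite[Chapter 6]{isaacs}. Natale and Plavnik \cite{NP} began the study of the corresponding problem for fusion categories. Their Question 1.1 is the case $\cd(\C)=\{1,p\}$ of the following one.

\begin{question}\label{question} Which fusion categories have $p$-power degrees? \end{question}

Most of what is known requires a braiding. A braided fusion category with $p$-power degrees was shown to be solvable in \cite[Theorem 7.3]{NP} when its dimension is odd, in \cite{NP2} when its degrees are at most $2$, and by Natale \cite[Theorem 7.2]{natale} in general. Yu \cite{yu} proved that it is group-theoretical if the braiding is non-degenerate. (The summary in \cite[Theorem 1.2 (ii)]{NP} does not mention the braiding, but the theorem proved there assumes it.)

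Without a braiding, the results we know of concern special classes. A semisimple Hopf algebra with degrees at most $2$ is weakly group-theoretical \cite[Theorem 6.4]{NP}, as a consequence of work of Bichon and Natale \cite{BN}. If $H$ is a semisimple Hopf algebra with degrees $1$ and $p$ and $|G(H^*)|=p$, then $H^*$ is nilpotent under any one of several further hypotheses. These are that $H$ be a Kac algebra \cite[Theorem IX.8]{IK}, or that $H$ be quasitriangular, have dimension $p(p+1)$, or have a group-like element of order $p$ \cite[Theorem 1.2 (iv)]{NP}. Near-group categories and other categories with two degrees are studied in \cite{NP, schopieray}.

\medbreak We answer Question \ref{question} for all fusion categories and all primes. The following theorem collects our results.

\begin{theorem}\label{main} Let $\C$ be a fusion category and let $p$ be a prime.

\medbreak (i) $\C$ has $p$-power degrees if and only if $\C\simeq{}_A\N_A$, where $\N$ is an integral $G$-extension of a fusion category of $p$-power dimension, for some finite group $G$, and $A$ is a twisted group algebra of a $p$-subgroup of $G(\N)$. (Theorem \ref{structure}.)

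\medbreak Assume in what follows that $\C$ has $p$-power degrees.

\medbreak (ii) $\C$ is Morita equivalent to a $G$-extension of a pointed category of $p$-power dimension. In particular, $\C$ is weakly group-theoretical. (Theorem \ref{structure}.)

\medbreak (iii) $\C$ is solvable if and only if $G$ is solvable. This is the case whenever $\FPdim \C$ is odd. (Corollary \ref{solvable}.)

\medbreak (iv) If $\cd(\C)\subseteq\{1,p\}$, then $\C$ is nilpotent or group-theoretical. It is group-theoretical if $\C=\C_{\ad}$. (Theorem \ref{one-p}.)

\medbreak (v) If $p^2$ does not divide $|G(\C)|$, then $\C$ is pointed or of the form $\C(G,\omega,\mathbb Z_p,\alpha)$. If $|G(\C)|=p$, then $\C$ is solvable. (Proposition \ref{small}.)

\medbreak (vi) If $\C=\Rep H$ for a semisimple Hopf algebra $H$ with $|G(H^*)|=p$, then $H^*$ is nilpotent. (Corollary \ref{hopf}.)
\end{theorem}

Part (ii) settles, for categories with $p$-power degrees, the question of Etingof, Nikshych and Ostrik whether every weakly integral fusion category is weakly group-theoretical \cite[Question 2]{ENO2}. We do not settle that question in general. In (ii), ``weakly group-theoretical'' cannot be replaced by ``solvable'' or by ``group-theoretical''; see Remark \ref{sharp}.

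\medbreak The simple objects of the Drinfeld center $\Z(\C)$ need not have $p$-power dimension, so the braided results do not apply to it. We work instead with a class of \'etale algebras in $\Z(\C)$. Each of them determines a finite probability space, on which its automorphism group acts with stabilizers that are $p$-groups. An estimate for the average order of these stabilizers forces certain Tannakian subcategories to centralize each other. An induction modelled on the proof of Alperin's fusion theorem then produces a Tannakian subcategory $\Rep G\subseteq\Z(\C)$ whose centralizer has dimension $|G|$ times a power of $p$.

The estimate is an averaged counterpart of a theorem of Zenkov \cite{zenkov}. Its proof uses the classification of finite simple groups, through the work of Burness and Guralnick \cite{BG} on fixed point ratios.

\medbreak Section \ref{prelim} fixes notation and lists the facts we need. The group-theoretic estimate is proved in Section \ref{groups}. Sections \ref{points} and \ref{admissible} treat \'etale algebras. The structure theorem is proved in Section \ref{degrees}, and its consequences are drawn in Section \ref{consequences}.

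\section{Preliminaries}\label{prelim}

\subsection{Fusion categories}\label{fusion} Our general reference is \cite{EGNO}. From now on $\dim$ denotes Frobenius-Perron dimension. We write $\C(G,\omega)$ for the pointed category attached to a finite group $G$ and a $3$-cocycle $\omega$, and $\C(G,\omega,F,\alpha)$ for the category of $k_\alpha F$-bimodules in it. A \emph{$G$-extension} of $\D$ is a fusion category with a faithful $G$-grading whose neutral component is $\D$. A fusion category is \emph{nilpotent} if it is obtained from $\vect$ by successive extensions. It is \emph{group-theoretical}, \emph{weakly group-theoretical} or \emph{solvable} if it is Morita equivalent to a category which is, respectively, pointed, nilpotent, or obtained from $\vect$ by extensions by cyclic groups \cite{ENO2}.

We shall use the following facts.

\begin{enumerate}
\item[(F1)] A fusion category of dimension $p^n>1$ has a faithful $\mathbb Z_p$-grading \cite[Theorem 8.28]{ENO}. If it is integral, it is group-theoretical \cite[Corollary 6.8]{DGNO0}.
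\item[(F2)] If $X$ is a simple object of a nilpotent category $\N$, then $(\dim X)^2$ divides $\dim \N_{\ad}$ \cite[Corollary 5.3]{GN}.
\item[(F3)] Integrality is invariant under Morita equivalence \cite[Theorem 8.35]{ENO}. Two fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 3.1]{ENO2}.
\item[(F4)] The simple objects of an equivariantization $\D^H$ have dimensions $[H:H_Y]\deg\pi\dim Y$. Here $Y$ runs over $\Irr(\D)$, and $\pi$ is an irreducible projective representation of the stabilizer $H_Y$ \cite[Proof of Proposition 6.2]{ENO2}. Hence, if $H$ is a $p$-group, $\D$ has $p$-power degrees if and only if $\D^H$ does.
\end{enumerate}

\subsection{\'Etale algebras}\label{etale} Let $\C$ be an integral fusion category and let $\B=\Z(\C)$, with braiding $c$. By an \emph{\'etale algebra} we always mean a commutative separable algebra $T$ in $\B$ with $\Hom(\1,T)=k$. We refer to \cite[Sections 3--5]{DMNO} for what follows.

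Categories of modules and bimodules over \'etale algebras are semisimple. The $T$-module $T$ is simple, so homomorphisms between \'etale algebras are injective. The right $T$-modules form a fusion category $\B_T$, in which a module $X$ has dimension $\dim X/\dim T$. Unless we say otherwise, the dimension of a module is its dimension in $\B$. Thus $\dim (X\otimes_TY)=\dim X\dim Y/\dim T$.

The local $T$-modules form a non-degenerate braided fusion category $\B_T^0$. It is Witt equivalent to $\B$ and has dimension $(\dim\C/\dim T)^2$. An \'etale algebra containing $T$ is the same as an \'etale algebra in $\B_T^0$, and the two points of view give the same local modules.

In particular $\dim T\leq\dim\C$. If equality holds, $T$ is called \emph{Lagrangian}, and then $\Z(\B_T)\simeq\B$. We denote by $L$ the canonical Lagrangian algebra. There is an equivalence $\B_L\simeq \C$ under which the free module functor becomes the forgetful functor. The image of $L$ in $\C$ is the direct sum of the algebras $X\otimes X^*$, $X\in\Irr(\C)$.

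\subsection{Galois extensions}\label{galois} The group $\Aut T$ of algebra automorphisms of an \'etale algebra $T$ is finite. Let $H\leq \Aut T$ and let $S=T^H$ be the fixed subalgebra. The non-degenerate pairing $T\otimes T\to T\to\1$ is $H$-invariant, so it is non-degenerate on $S$. Hence $S$ is \'etale \cite[Theorem 3.3]{KO}. We say that $T/S$ is a \emph{Galois extension} with group $H$.

By a theorem of Kirillov \cite[Theorems 2.11 and 2.15]{kirillov}, $T$ is then the regular algebra of a Tannakian subcategory $\Rep H\subseteq\B_S^0$, and $H$ is the group of all automorphisms of $T$ over $S$. Conversely, the regular algebra of a Tannakian subcategory of $\B_S^0$ is a Galois extension of $S$, unique up to isomorphism over $S$. We have $\dim T=|H|\dim S$ and $\B_S\simeq(\B_T)^H$ \cite[Theorem 4.18]{DGNO}. For $N\trianglelefteq H$, the regular algebra of $\Rep (H/N)$ is $T^N$.

The group $\Aut S$ acts on $\B_S^0$ by twisting module structures.

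\begin{lemma}\label{transitive} Let $T/S$ be a Galois extension whose Tannakian subcategory is stable under a subgroup $H\leq\Aut S$. Then $T/S^H$ is Galois. Its group preserves $S$ and induces $H$ on it. \end{lemma}

\begin{proof} By uniqueness of the regular algebra, each $h\in H$ extends to an automorphism of $T$. All these extensions together form a group with fixed subalgebra $S^H$. \end{proof}

\begin{lemma}\label{order-p} Let $S\subsetneq T$ be \'etale algebras such that $\dim\B_S^0$ is a power of $p$. Then $T$ has an automorphism of order $p$ that fixes $S$ pointwise. \end{lemma}

\begin{proof} By (F1), the fusion subcategory of $\B_S^0$ generated by $T$ has a faithful $\mathbb Z_p$-grading. The induced grading of the algebra $T$ is nontrivial, and a faithful character of $\mathbb Z_p$ gives the automorphism. \end{proof}

\section{Intersections of $p$-subgroups}\label{groups}

Groups are finite, and $O_p(G)$ is the largest normal $p$-subgroup of $G$. Zenkov \cite{zenkov} proved that, given an abelian subgroup and a nilpotent subgroup of $G$, the first meets some conjugate of the second inside the Fitting subgroup. We need information on the average over all conjugates. For subgroups $N,K\leq G$, put
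\begin{equation*}a_G(N,K)=\frac1{|G|}\sum_{g\in G}\log|N\cap K^g|.\end{equation*}

\begin{proposition}\label{average} Suppose $O_p(G)=1$. If $N\neq1$ is an abelian $p$-subgroup and $K$ is a $p$-subgroup of $G$, then $a_G(N,K)<\frac12\log|N|$. \end{proposition}

We prove this at the end of the section, by reducing to the case where $N$ is weakly subnormal in the sense of \cite{GTT}.

\subsection{Fixed point ratios} Write $\fpr(z)$ for the proportion of points fixed by a permutation $z$. The following is contained in \cite[Theorem 1, Remark 1(c) and Corollary 3]{BG}; see also the earlier paper \cite{GM}.

\begin{theorem}\label{bg} Let $G$ be a primitive permutation group with an element $z$ of prime order $p$ such that $\fpr(z)>1/2$. Then either $G=J$, or $G\leq J\wr\mathbb S_r$ is of product type with $r\geq2$, where $J$ is one of the following almost simple primitive groups.
\begin{enumerate}
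\item[(a)] $\mathbb A_n$ or $\mathbb S_n$, acting on $\ell$-element subsets, $1\leq \ell<n/2$.
\item[(b)] $p=2$, and $J$ is $\mathrm U_4(2).2\simeq \mathrm O_6^-(2)$ with point stabilizer $2^4{:}\mathbb S_5$, or $\mathrm{Sp}_n(2)$, $n\geq6$, with point stabilizer $\mathrm O_n^-(2)$, or $\mathrm O_n^-(2)$, $n\geq8$, acting on singular points, or $\mathrm O_n^+(2)$, $n\geq8$, acting on nonsingular points.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{fpr} Let $G$ be primitive with point stabilizer $M$. Suppose that $M$ is the only maximal subgroup of $G$ containing a given subgroup $1\neq N\leq O_p(M)$. Then $\fpr(z)\leq1/2$ for every $z\in O_p(M)$ of order $p$. \end{lemma}

\begin{proof} Suppose not, and apply Theorem \ref{bg}. A Sylow $p$-subgroup $P$ of $G$ containing $N$ lies in no maximal subgroup other than $M$.

Assume first that $G$ is of product type, with socle $J_0^r$. We may take $M$ to be the stabilizer of $(\gamma,\dots,\gamma)$. The socle is not contained in $M$, so $G=J_0^rN$. Hence some $x\in N$ moves the first factor. If $t$ belongs to the stabilizer $(J_0)_\gamma$ in the first factor, then $t^{-1}t^x$ lies in $O_p(M)$ and has first coordinate $t^{-1}$. So $(J_0)_\gamma$ is a $p$-group. This is false, because in both (a) and (b) its order is divisible by $6$.

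Assume next that $G$ is as in (b). Then $P$ stabilizes a totally singular (in the symplectic case, totally isotropic) subspace of dimension $1$ and one of dimension $2$. Their stabilizers are distinct maximal subgroups, a contradiction.

Finally let $G$ be as in (a). The group $M$ has two orbits on $\{1,\dots,n\}$, of sizes $\ell<n-\ell$, and $O_p(M)$ acts trivially on an orbit of size at least $5$. If $N$ fixes one of the $n$ letters, then $M$ is the stabilizer of that letter. Since $N\neq1$, this forces $n=5$ and $O_p(M)$ to be the Klein four-group, so that $\fpr(z)=1/5$. If $N$ fixes no letter, both orbit sizes are at most $4$ and divisible by $p$. So $p=2$ and $n=6$. Then $P$ preserves a partition into three pairs, whose stabilizer is a proper subgroup not contained in $M$. Both cases are contradictory. \end{proof}

\subsection{The estimate}

\begin{lemma}\label{weakly} Proposition \ref{average} holds if $N\leq O_p(X)$ for every proper subgroup $X$ of $G$ containing $N$. \end{lemma}

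\begin{proof} The group $N$ is subnormal in each of its proper overgroups, but not in $G$. By Wielandt's zipper lemma \cite[Theorem 2.9]{isaacs2}, it lies in a unique maximal subgroup $M$, and $N\leq O_p(M)$. Since $O_p(G)=1$, the subgroup $M$ is not normal. Hence it is self-normalizing and $[G:M]\geq3$. We let $G$ act on the set of conjugates of $M$.

After enlarging and conjugating $K$, we may assume that it is a Sylow subgroup containing $N$. Then $O_p(M)\leq K\leq M$. Choose $z\in Z(K)\cap O_p(M)$ of order $p$.

Suppose that $1\neq u\in N^g\cap K$. The centralizer $C_G(u)$ is proper, because $O_p(G)=1$, and it contains $N^g$. So $z\in C_G(u)\leq M^g$. Therefore the proportion of $g\in G$ with $N^g\cap K\neq1$ is at most $\fpr(z)$.

The kernel $C$ of the action meets $O_p(M)$ inside $O_p(C)=1$. So Lemma \ref{fpr} applies to $G/C$ and gives $\fpr(z)\leq1/2$. Moreover, $N^g\leq K$ implies $M^g=M$, which happens for at most one third of the elements $g$. Hence
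\begin{equation*}a_G(N,K)\leq \tfrac13\log|N|+\tfrac16\log(|N|/p)<\tfrac12\log|N|.\qedhere\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{average}] We use induction on $|N|$. Let $X$ be minimal among the subgroups containing $N$ such that $N\not\leq O_p(X)$. Put $N_0=N\cap O_p(X)$, and use bars for images in $\overline X=X/O_p(X)$. By minimality, Lemma \ref{weakly} applies to $\overline N\leq\overline X$.

For $g\in G$, let $K_g$ be the image of $K^g\cap X$ in $\overline X$. For all $x\in X$,
\begin{equation*}|N\cap K^{gx}|\leq|N_0\cap K^{gx}|\;|\overline N\cap K_g^{\overline x}|.\end{equation*}
Take logarithms and average over $x\in X$ and $g\in G$. This gives
\begin{equation*}a_G(N,K)<a_G(N_0,K)+\tfrac12\log[N:N_0].\end{equation*}
Finally $a_G(N_0,K)\leq\frac12\log|N_0|$, by induction if $N_0\neq1$ and trivially otherwise. \end{proof}

\section{Points of \'etale algebras}\label{points}

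We keep the notation of Subsection \ref{etale}. Fix an \'etale algebra $U$, with multiplication $m$. For $X\in\B$ put $V(X)=\Hom(\1,U\otimes X)$. For $v\in V(X)$ and $w\in V(Y)$ put
\begin{equation*}v\cdot w=(m\otimes\id_{X\otimes Y})(\id_U\otimes v\otimes\id_Y)\,w\in V(X\otimes Y).\end{equation*}
This product is associative and natural in $X$ and $Y$.

\begin{lemma}\label{flip} We have $V(c_{X,Y})(v\cdot w)=w\cdot v=V(c_{Y,X}^{-1})(v\cdot w)$. \end{lemma}

\begin{proof} By naturality of the braiding and commutativity of $U$, both $V(c_{X,Y})(v\cdot w)$ and $w\cdot v$ are equal to
\begin{equation*}(m\otimes\id_{Y\otimes X})(\id_U\otimes c_{U,Y}^{-1}\otimes\id_X)(w\otimes v).\end{equation*}
The second equality is the first one with $v$ and $w$ interchanged. \end{proof}

\subsection{Points} Let $T$ be an \'etale algebra. By Lemma \ref{flip}, $V(T)$ is a commutative algebra. It is the endomorphism algebra of the free $U$-$T$-bimodule $U\otimes T$, so it is semisimple. We call its primitive idempotents \emph{points}, and denote the set of points by $\Pt(U,T)$. Thus
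\begin{equation*}U\otimes T=\bigoplus_{e\in\Pt(U,T)}\Gamma_e,\end{equation*}
where the $\Gamma_e$ are pairwise non-isomorphic simple bimodules. The formula
\begin{equation*}\mu(e)=\frac{\dim\Gamma_e}{\dim U\dim T}\end{equation*}
defines a probability measure on $\Pt(U,T)$, invariant under $\Aut T$.

If $S\subseteq T$ is an \'etale subalgebra, then $V(S)$ is a unital subalgebra of $V(T)$. So each $e\in\Pt(U,T)$ \emph{lies over} a unique point $\bar e\in\Pt(U,S)$, characterized by $\bar ee=e$.

\begin{lemma}\label{pts} With this notation, the following hold.
\begin{enumerate}
\item[(a)] The map $e\mapsto\bar e$ is surjective and measure preserving, and $\Gamma_{\bar e}$ embeds in $\Gamma_e$ as a $U$-$S$-bimodule.
\item[(b)] If $T/S$ is Galois with group $H$, then $H$ is transitive on the points over $\bar e$, and $\dim\Gamma_e=|H_e|\dim\Gamma_{\bar e}$, where $H_e$ is the stabilizer of $e$. The same holds for Galois extensions in the variable $U$.
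\item[(c)] We have $\dim\Gamma_e\geq\dim U$. The points for which equality holds correspond bijectively to the algebra embeddings $T\to U$, compatibly with restriction to $S$.
\end{enumerate}
\end{lemma}

\begin{proof} (a) The sum of the $\Gamma_e$ over a given point $\bar e$ is $\Gamma_{\bar e}\otimes_ST$, which has dimension $\dim\Gamma_{\bar e}\dim T/\dim S$. The projection $\Gamma_{\bar e}\to\Gamma_e$ sends $\bar e$ to $e$. It is therefore nonzero, and so injective.

(b) Transitivity follows from $V(S)=V(T)^H$. So $[H:H_e]\dim\Gamma_e=|H|\dim\Gamma_{\bar e}$, by the computation in (a). The argument on the other side is the same.

(c) Since $\Hom(\1,\Gamma_e)\neq0$, the left $U$-module $\Gamma_e$ contains $U$. If it equals $U$, the right action of $T$ is given by a unique algebra homomorphism $T\to U$. Conversely, such a homomorphism makes $U$ a simple quotient of the bimodule $U\otimes T$. Compatibility with restriction follows from (a). \end{proof}

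\subsection{Invertible modules} Let $(X,\rho)$ be a left $T$-module. Then $V(X)$ is a $V(T)$-module, with $av=V(\rho)(a\cdot v)$, and
\begin{equation}\label{mult}eV(X)=\Hom(\1,\Gamma_e\otimes_TX).\end{equation}
If $X$ is simple, the dimension of this space is the multiplicity in $\Gamma_e$ of the right $T$-module dual to $X$. We call $X$ \emph{invertible} if it is simple and $\dim X=\dim T$. Let $A_e$ be the set of classes of invertible \emph{local} modules $X$ with $eV(X)\neq0$.

\begin{lemma}\label{invertible} Let $e\in\Pt(U,T)$.
\begin{enumerate}
\item[(a)] $A_e$ is a subgroup of $G(\B_T^0)$, and it spans a Tannakian subcategory.
\item[(b)] Suppose that the stabilizer of $e$ in $\Aut T$ is trivial. Then every invertible module $X$ with $eV(X)\neq0$ is local.
\item[(c)] Let $T'/T$ be Galois with abelian group $N$, and let $T'=\bigoplus_{\chi\in\widehat N}X_\chi$ be its isotypic decomposition. Let $K\leq N$ be the stabilizer of a point over $e$. Then $X_\chi\in A_e$ if and only if $\chi|_K=1$.
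\end{enumerate}
\end{lemma}

\begin{proof} A left module $(X,\rho)$ is a bimodule in two ways, with right actions $\rho_+=\rho\, c_{X,T}$ and $\rho_-=\rho\, c_{T,X}^{-1}$. It is local when these coincide. By Lemma \ref{flip},
\begin{equation}\label{sides}V(\rho_+)(v\cdot a)=av=V(\rho_-)(v\cdot a),\qquad v\in V(X),\ a\in V(T).\end{equation}

(a) Let $X,Y\in A_e$, and choose nonzero $v\in eV(X)$ and $w\in eV(Y)$. Let $vw\in eV(X\otimes_TY)$ be the image of $v\cdot w$. We claim that $vw\neq0$.

Let $\hat v:U\otimes T\to U\otimes X$ be the bimodule map determined by $v$. By \eqref{sides}, $\hat v\circ e=ev=v$. So $\hat v$ is nonzero on the simple bimodule $\Gamma_e$, and hence is a split monomorphism on it. By \eqref{mult}, $w$ factors through $\Gamma_e\otimes_TY$. Therefore $vw=(\hat v\otimes_T\id_Y)\,w\neq0$, as claimed.

It follows that $A_e$ is a subgroup. By Lemma \ref{flip}, the braiding of $\B_T^0$ sends $vw$ to $wv$. So the double braiding of $X$ and $Y$, which is a scalar, equals $1$. Taking $Y=X$ and $w=v$, we see that the self-braiding of $X$ is the identity as well. This proves (a).

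(b) The internal endomorphism algebra of the left module $X$ has dimension $(\dim X)^2/\dim T=\dim T$. Each of $\rho_\pm$ gives an algebra homomorphism from $T$ to it, which is injective and therefore bijective. Hence $\rho_+=\rho_-(\id_X\otimes\sigma)$ for some $\sigma\in\Aut T$. Now \eqref{sides} gives $av=\sigma(a)v$ for all $a$ and $v$. Taking $a=e$ and $0\neq v\in eV(X)$, we get $\sigma(e)=e$. So $\sigma=1$.

(c) By Lemma \ref{pts} (b), the $N$-module $eV(T')=\bigoplus_\chi eV(X_\chi)$ is the space of functions on $N/K$. \end{proof}

\section{Admissible algebras}\label{admissible}

In this section $\C$ has $p$-power degrees. We call an \'etale algebra \emph{admissible} if it can be reached from $L$ by a finite sequence of steps, each of which replaces one term of a Galois extension with group a $p$-group by the other term. Algebras isomorphic to admissible ones are admissible.

\begin{lemma}\label{adm} Let $T$ and $U$ be admissible, and let $e\in\Pt(U,T)$.
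\begin{enumerate}
\item[(a)] $\B_T$ has $p$-power degrees, and $\dim\B_T^0$ is a power of $p$. In particular, every Galois extension of $T$ is admissible.
\item[(b)] The numbers $\dim\Gamma_e/\dim U$ and $\dim\Gamma_e/\dim T$ are powers of $p$.
\item[(c)] The stabilizer of $e$ in $\Aut T$ is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof} (a) The first assertion holds for $T=L$, and each step preserves it by (F4). Each step multiplies or divides $\dim T$ by a power of $p$, so $\dim\B_T^0=(\dim L/\dim T)^2$ is a power of $p$. The group of a Galois extension of $T$ has order dividing $\dim \B_T^0$.

(b) For $U=T=L$, the $\Gamma_e$ correspond to the summands $X\otimes X^*$ of the image of $L$ in $\C$. So $\dim\Gamma_e/\dim L=(\dim X)^2$ is a power of $p$. By Lemma \ref{pts} (b), a step in either variable changes these dimensions only by powers of $p$. Both ratios in the statement are thus of the form $p^n$ with $n\in\mathbb Z$, and they are at least $1$.

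(c) Let $K$ be the stabilizer, and let $\bar e\in\Pt(U,T^K)$ be the point under $e$. Then $\dim\Gamma_e=|K|\dim\Gamma_{\bar e}$. The number $\dim\Gamma_{\bar e}/\dim U$ is an integer, since $\B_U$ is integral. So $|K|$ is a power of $p$, by (b). \end{proof}

\subsection{Thin extensions} For $T$ admissible and $N\leq\Aut T$, put
\begin{equation*}\kappa_T(N)=\sum_{e\in\Pt(L,T)}\mu(e)\log|N_e|.\end{equation*}
We call a subgroup $H\leq\Aut T$ \emph{thin} if $\kappa_T(N)<\frac12\log|N|$ for every nontrivial abelian $p$-subgroup $N\leq H$. Subgroups of thin groups are thin. A Galois extension of an admissible algebra, and its Tannakian subcategory, are called thin if the Galois group is thin.

\begin{lemma}\label{thin} Let $T\subseteq T'$ be admissible.
\begin{enumerate}
\item[(a)] A subgroup $G\leq\Aut T$ with $O_p(G)=1$ is thin.
\item[(b)] Let $H\leq\Aut T'$ preserve $T$. If the kernel and the image of the restriction $H\to\Aut T$ are thin, then $H$ is thin.
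\end{enumerate}
\end{lemma}

\begin{proof} (a) Since $\mu$ is $G$-invariant, $\kappa_T(N)=\sum_e\mu(e)\,a_G(N,G_e)$ for $N\leq G$. Apply Lemma \ref{adm} (c) and Proposition \ref{average}.

(b) Let $N\leq H$ be a nontrivial abelian $p$-subgroup. Let $N_0$ and $\overline N$ be the kernel and the image of its restriction to $T$. If $e'$ lies over $e$, then $|N_{e'}|\leq|(N_0)_{e'}|\,|\overline N_e|$. By Lemma \ref{pts} (a),
\begin{equation*}\kappa_{T'}(N)\leq\kappa_{T'}(N_0)+\kappa_T(\overline N)<\tfrac12\log|N|.\qedhere\end{equation*}
\end{proof}

The next proposition is the central step of the paper. In its proof, $\E'$ denotes the centralizer of $\E$, and $\E\vee\F$ the fusion subcategory generated by $\E$ and $\F$.

\begin{proposition}\label{commute} Let $S$ be admissible. Then any two thin Tannakian subcategories $\E_1,\E_2\subseteq\B_S^0$ centralize each other. \end{proposition}

\begin{proof} Put $\D_1=\E_1\cap\E_2'$ and $\D_2=\E_2\cap\E_1'$. Tannakian subcategories that centralize each other generate a Tannakian subcategory. So
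\begin{equation*}\D=\D_1\vee\D_2,\qquad \F_1=\E_1\vee\D_2,\qquad \F_2=\E_2\vee\D_1\end{equation*}
are Tannakian. Let $S_0$ be the regular algebra of $\D$, and let $W_i\supseteq S_0$ be that of $\F_i$. Let $N_i$ be the group of $W_i/S_0$, and let $\overline{\F}_i=\Rep N_i\subseteq\B_{S_0}^0$ be its Tannakian subcategory. This is the image of $\F_i$ under the free module functor.

Since $\F_i=\E_i\vee\D$, the group $N_i$ acts faithfully on the regular algebra of $\E_i$, fixing $S$. Hence $N_i$ is thin, by Lemma \ref{thin} (b). We shall show that $N_1=N_2=1$.

\medbreak We first check that $\F_1\cap\E_2'=\D$. Let $Y\in\F_1\cap\E_2'$ be simple. Then $Y\subseteq X_1\otimes X_2$ with simple $X_1\in\E_1$ and $X_2\in\D_2$. So $X_1\subseteq Y\otimes X_2^*$ lies in $\E_1\cap\E_2'=\D_1$, and $Y\in\D$.

An object of $\overline\F_1$ that centralizes $\overline\F_2$ lies, as an $S$-module, in $\F_1\cap\F_2'\subseteq\D$. It is therefore a multiple of $S_0$. Together with the symmetric argument, this gives
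\begin{equation}\label{perfect}\overline\F_1\cap\overline\F_2'=\vect=\overline\F_2\cap\overline\F_1'.\end{equation}

In particular $\overline\F_1\cap\overline\F_2=\vect$. Hence $X_1\otimes X_2$ is simple for all simple $X_i\in\overline\F_i$, and the double braiding on it is a scalar. The double braiding of $X_1\otimes X_1^*$ with $X_2$ is then a scalar too, and it equals $1$ because $\1\subseteq X_1\otimes X_1^*$. By \eqref{perfect}, $X_1$ is invertible, and likewise $X_2$. So $N_1$ and $N_2$ are abelian, and the double braiding is a perfect pairing $\widehat N_1\times\widehat N_2\to k^\times$. Let $n$ be the common order of these $p$-groups.

\medbreak Let $e\in\Pt(L,S_0)$, and let $K_i(e)\leq N_i$ be the common stabilizer of the points of $\Pt(L,W_i)$ over $e$. By Lemma \ref{invertible} (c), the group $A_e\cap\widehat N_i$ has order $n/|K_i(e)|$. By Lemma \ref{invertible} (a), these two groups are orthogonal under the pairing, so the product of their orders is at most $n$. That is,
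\begin{equation*}|K_1(e)|\,|K_2(e)|\geq n.\end{equation*}
Averaging logarithms, we get $\kappa_{W_1}(N_1)+\kappa_{W_2}(N_2)\geq\log n$. As both groups are thin, $n=1$. Thus $\E_1\subseteq\F_1=\D\subseteq\E_2'$. \end{proof}

\begin{corollary}\label{closure} Let $S$ be admissible. Then $\B_S^0$ has a largest thin Tannakian subcategory. Its regular algebra $S^+$ is admissible and has the following properties.
\begin{enumerate}
\item[(a)] $S^+/S^H$ is Galois for every $H\leq\Aut S$.
\item[(b)] If $T/S$ is a thin Galois extension, then $T^+\simeq S^+$ over $S$.
\end{enumerate}
\end{corollary}

\begin{proof} If $\E_1$ and $\E_2$ are thin, then $\E_1\vee\E_2$ is Tannakian by Proposition \ref{commute}. Let $H$ be its group, and let $H_0$ be the kernel of the action of $H$ on the regular algebra of $\E_1$. Then $H_0$ acts faithfully on the regular algebra of $\E_2$. Applying Lemma \ref{thin} (b) twice, we see that $H_0$ and then $H$ are thin. So a largest thin Tannakian subcategory exists. It is stable under $\Aut S$, and (a) follows from Lemma \ref{transitive}.

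For (b), embed $T$ in $S^+$ over $S$. Then $S^+/T$ is Galois and thin, so $S^+$ embeds in $T^+$ over $T$. On the other hand, $T^+/S$ is Galois by (a) and thin by Lemma \ref{thin} (b). So $\dim T^+\leq\dim S^+$. \end{proof}

\subsection{Minimal fixed algebras} A \emph{fixed algebra} is an \'etale algebra isomorphic to $W^G$, where $W$ is admissible and $G$ is any subgroup of $\Aut W$. Replacing $W$ by $W^{O_p(G)}$, we can always arrange that $O_p(G)=1$. A fixed algebra is \emph{minimal} if none of its proper subalgebras is a fixed algebra. Admissible algebras are fixed algebras, so each of them contains a minimal one.

\begin{lemma}\label{sylow} Let $R=W^G$ with $W$ admissible, and let $T$ be an admissible algebra containing $R$. Then, for some $p$-subgroup $Q\leq G$, the inclusion $R\to T$ extends to an embedding $W^Q\to T$. \end{lemma}

\begin{proof} Let $e_0\in\Pt(T,R)$ be the point given by the inclusion, as in Lemma \ref{pts} (c). Choose $e\in\Pt(T,W)$ over $e_0$. Its stabilizer $Q=G_e$ is a $p$-group, by Lemma \ref{adm} (c). Let $\bar e\in\Pt(T,W^Q)$ be the point under $e$. Lemma \ref{pts} (b), applied to $W/R$ and to $W/W^Q$, gives
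\begin{equation*}|Q|\dim\Gamma_{e_0}=\dim\Gamma_e=|Q|\dim\Gamma_{\bar e}.\end{equation*}
So $\dim\Gamma_{\bar e}=\dim T$, and $\bar e$ gives the required embedding. \end{proof}

\begin{proposition}\label{unique} An admissible algebra $T$ contains exactly one minimal fixed subalgebra. \end{proposition}

\begin{proof} We use induction on $\dim T$. Choose a minimal fixed subalgebra $R_0$ of $T^{\Aut T}$, and let $R\subseteq T$ be any minimal fixed subalgebra. If some $\sigma\in\Aut T$ of order $p$ fixes $R$ pointwise, then $R$ and $R_0$ both lie in the smaller admissible algebra $T^{\langle\sigma\rangle}$. So $R=R_0$.

Suppose that there is no such $\sigma$. We claim that
\begin{equation}\label{canonical}R=(T^+)^{\Aut T^+}\subseteq T^{\Aut T}.\end{equation}
Write $R=W^G$ with $W$ admissible and $O_p(G)=1$. By Lemma \ref{sylow}, we may assume that $R\subseteq W^Q\subseteq T$ for a $p$-subgroup $Q\leq G$. Our assumption and Lemma \ref{order-p} give $T=W^Q$.

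The extension $W/T$ is thin, by Lemma \ref{thin} (a). So $W^+\simeq T^+$ over $T$, by Corollary \ref{closure} (b). By Corollary \ref{closure} (a), applied to $W$ and to $T$, the algebra $T^+$ is Galois over $W^G=R$ and over $T^{\Aut T}$. Hence the fixed algebra $(T^+)^{\Aut T^+}$ is contained in both of them. Since $R$ is minimal, \eqref{canonical} follows.

By \eqref{canonical}, all of $\Aut T$ fixes $R$ pointwise. So $\Aut T$ has no element of order $p$. Then the argument just given applies to $R_0$ as well, and $R_0=(T^+)^{\Aut T^+}=R$. \end{proof}

We denote this subalgebra by $R(T)$. If $S\subseteq T$ are both admissible, uniqueness gives $R(S)=R(T)$.

\begin{lemma}\label{no-aut} A minimal fixed algebra $R$ has no nontrivial automorphisms. \end{lemma}

\begin{proof} Write $R=W^G$ with $W$ admissible and $O_p(G)=1$, and let $\E=\Rep G\subseteq\B_R^0$. Let $\alpha\in\Aut R$. The regular algebra of $\alpha(\E)$ is $W$ with a twisted embedding of $R$, so it is admissible. By Lemma \ref{sylow}, it contains $W^Q$ over $R$, for some $p$-subgroup $Q\leq G$. Hence $W^Q\in\alpha(\E)$.

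As an object of $\E$, the algebra $W^Q$ is the permutation representation on $G/Q$. This is faithful because $O_p(G)=1$, so it generates $\E$. Therefore $\alpha(\E)=\E$. By Lemma \ref{transitive}, $R^{\langle\alpha\rangle}$ is a fixed algebra, and minimality gives $\alpha=1$. \end{proof}

\section{Structure from irreducible degrees}\label{degrees}

\begin{proposition}\label{tannakian} Suppose that $\C$ has $p$-power degrees. Then there is an admissible algebra which is the regular algebra of a Tannakian subcategory $\Rep G\subseteq\Z(\C)$ with $O_p(G)=1$. \end{proposition}

\begin{proof} It is enough to show that $R(L)=\1$. For $T$ admissible and $e\in\Pt(L,T)$, let $e_0\in\Pt(L,R(T))$ be the point under $e$, and put
\begin{equation*}\delta(T,e)=\dim\Gamma_{e_0},\qquad d(T,e)=\dim\Gamma_e/\dim T.\end{equation*}
If $S\subseteq T$ is admissible and $e$ lies over $\bar e$, then $\delta(S,\bar e)=\delta(T,e)$, because $R(S)=R(T)$.

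We claim that $\delta(T,e)=\dim L$ for all $(T,e)$. Suppose not. Among the pairs with $\delta(T,e)>\dim L$, choose one with $d(T,e)$ minimal and, subject to this, with $\dim T$ minimal.

Let $K$ be the stabilizer of $e$ in $\Aut T$. It is a $p$-group, so $T^K$ is admissible. By Lemma \ref{pts} (b), $d(T^K,\bar e)=d(T,e)$. Our choice forces $K=1$.

Let $T'$ be the regular algebra of the Tannakian subcategory spanned by $A_e$, and let $e'\in\Pt(L,T')$ lie over $e$. By Lemma \ref{invertible} (c), the stabilizer of $e'$ in the group of $T'/T$ is trivial. So $\dim\Gamma_{e'}=\dim\Gamma_e$ and $d(T',e')=d(T,e)/|A_e|$. Our choice forces $A_e=1$.

Now regard $\Gamma_e$ as an object of $\B_T$, where it has dimension $d(T,e)$. By \eqref{mult} and Lemma \ref{invertible} (b), its only invertible constituent is $T$, which has multiplicity $\dim eV(T)=1$. Since $\B_T$ has $p$-power degrees, $d(T,e)\equiv1\pmod p$. But $d(T,e)$ is a power of $p$, by Lemma \ref{adm} (b). So $d(T,e)=1$, and Lemma \ref{pts} (a) gives
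\begin{equation*}\delta(T,e)\leq\dim\Gamma_e=\dim T\leq\dim L.\end{equation*}
This contradiction proves the claim.

\medbreak Let $R=R(L)$. By the claim, every simple summand of the bimodule $L\otimes R$ has dimension $\dim L$. So $\Pt(L,R)$ has $\dim R$ elements, and by Lemma \ref{pts} (c) there are $\dim R$ distinct embeddings $R\to L$. They all have the same image, by Proposition \ref{unique}. They therefore coincide, by Lemma \ref{no-aut}. Hence $\dim R=1$. \end{proof}

By a \emph{twisted group algebra} of a subgroup $Q\leq G(\N)$ we mean a separable algebra in $\N$ whose underlying object is $\bigoplus_{q\in Q}q$.

\begin{theorem}\label{structure} The following conditions on a fusion category $\C$ are equivalent.
\begin{enumerate}
\item[(i)] $\C$ has $p$-power degrees.
\item[(ii)] $\C\simeq{}_A\N_A$, where $\N=\bigoplus_{g\in G}\N_g$ is an integral $G$-extension of a category $\N_1$ of $p$-power dimension, and $A$ is a twisted group algebra of a $p$-subgroup $Q\leq G(\N)$.
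\end{enumerate}
If they hold, the data in (ii) can be chosen so that $O_p(G)=1$, the degree map $Q\to G$ is injective, and $\C$ is Morita equivalent to a $G$-extension of $\C(P,\omega)$ for some $p$-group $P$. In particular, $\C$ is weakly group-theoretical. \end{theorem}

\begin{proof} Assume (ii). By (F2), $\N$ has $p$-power degrees. A simple $A$-bimodule is determined by a simple object $X\in\N$ and an irreducible projective representation $\pi$ of the stabilizer $I$ of $X$ in $Q\times Q$. Its dimension in ${}_A\N_A$ is $[Q\times Q:I]\deg\pi\dim X/|Q|$. This is a power of $p$, which proves (i).

\medbreak Assume (i), and let $T$ and $G$ be as in Proposition \ref{tannakian}. The category $\B_T^0$ has $p$-power dimension and trivial Witt class. So it contains a Lagrangian algebra $L_1$ and is the center of $\D=(\B_T^0)_{L_1}$ \cite[Proposition 5.8]{DMNO}. By (F3), $\B_{L_1}$ is integral, and hence so is its subcategory $\D$. By (F1), $\B_T^0\simeq\Z(\C(P,\omega))$ for a $p$-group $P$.

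Let $L'\in\B_T^0$ be the canonical Lagrangian algebra of this center. It is the regular algebra of $\Rep P$, so it is admissible. The category $\N'=\B_{L'}$ is Morita equivalent to $\C$, by (F3). Since $\B$ is non-degenerate, $\B_T$ is a $G$-extension of $\B_T^0$ \cite[Proposition 4.56]{DGNO}. Therefore $\N'=(\B_T)_{L'}$ is a $G$-extension of $(\B_T^0)_{L'}\simeq\C(P,\omega)$.

\medbreak The image of $L$ in $\N'$ is the direct sum of the connected separable algebras $\Gamma_e$, $e\in\Pt(L',L)$. Let $A'$ be one of them. Its dimension in $\N'$ is a power of $p$, by Lemma \ref{adm} (b). By \cite[Proof of Theorem 3.1]{ENO2}, $\C\simeq\B_L$ is equivalent to ${}_{A'}\N'_{A'}$, up to reversing the tensor product. Reversal does not affect the assertions to be proved, so we ignore it.

The neutral component $A'_1$ of $A'$ is a connected separable algebra \cite[Lemma 3.2]{DNO}. Let $\N$ be the category of $A_1'$-bimodules in $\N'$. It is an integral $G$-extension of a category of dimension $|P|$. The algebra $A'$ becomes a connected separable algebra $A\in\N$, with neutral component $A_1=\1$ and with ${}_A\N_A\simeq\C$. Its dimension is $\dim A'/\dim A'_1$, a power of $p$.

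Let $X$ be a simple subobject of a component $A_g$. Then
\begin{equation*}\Hom_A(X\otimes A,X\otimes A)=\Hom(X,X\otimes A_1)=k,\end{equation*}
so $X\otimes A$ is a simple $A$-module. The multiplication $X\otimes A\to A$ is nonzero, and hence an isomorphism. It follows that $X=A_g$ is invertible and that $A_g\otimes A_h\simeq A_{gh}$ for all $h$. Thus the nonzero components of $A$ form a subgroup $Q\leq G(\N)$ of order $\dim A$, which embeds in $G$. This proves (ii) and the remaining assertions. \end{proof}

\begin{remark}\label{sharp} Every pointed category has $p$-power degrees, so $\C$ need not be solvable. It need not be group-theoretical either. For odd $p$, a Tambara-Yamagami category attached to an anisotropic symmetric form on $\mathbb Z_p\times\mathbb Z_p$ has degrees $1$ and $p$ and is not group-theoretical \cite[Theorem 4.6]{GNN}. \end{remark}

\section{Solvability and nilpotency}\label{consequences}

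In this section $\C$ has $p$-power degrees, and $\N$, $G$, $Q$, $A$ are chosen as in the last part of Theorem \ref{structure}. We identify $Q$ with its image in $G$.

\subsection{Solvability and divisibility}

\begin{corollary}\label{solvable} $\C$ is solvable if and only if $G$ is solvable. In particular, $\C$ is solvable if $\dim\C$ is odd. \end{corollary}

\begin{proof} By \cite[Proposition 4.5]{ENO2}, solvability is preserved by Morita equivalence, by extensions by solvable groups, and by passing to centers and subcategories. If $G$ is solvable, then so are $\N$ and $\C$, by (F1). If $\C$ is solvable, then so is $\Rep G\subseteq\Z(\C)$, and hence so is $G$. The last assertion follows from the Feit-Thompson theorem \cite{FT}, since $|G|$ divides $\dim\C$. \end{proof}

\begin{corollary}\label{frobenius} Every irreducible degree of $\C$ divides $\dim\C$. Moreover, $\C$ has a fusion subcategory whose dimension is the largest power of $p$ dividing $\dim \C$. \end{corollary}

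\begin{proof} The first assertion holds in every weakly group-theoretical category \cite[Theorem 1.5]{ENO2}. For the second, let $G_p$ be a Sylow $p$-subgroup of $G$ containing $Q$, and take the category of $A$-bimodules in $\bigoplus_{g\in G_p}\N_g$. \end{proof}

\subsection{The degrees $1$ and $p$} The next theorem sharpens Theorem \ref{structure} in the case considered in \cite[Question 1.1]{NP}. It extends \cite[Theorem 6.4]{NP} from Hopf algebras and $p=2$ to all fusion categories and all primes.

\begin{theorem}\label{one-p} Suppose $\cd(\C)\subseteq\{1,p\}$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\C$ is a $G$-extension of a fusion category of $p$-power dimension. In particular, $\C$ is nilpotent.
\item[(ii)] $\C\simeq\C(\Gamma,\omega,Q,\alpha)$ for a finite group $\Gamma$ and a $p$-subgroup $Q\leq\Gamma$.
\end{enumerate}
If $\C=\C_{\ad}$, then $\C$ is group-theoretical. \end{theorem}

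\begin{proof} If $Q=1$, then $\C\simeq\N$ and (i) holds. Suppose that $Q\neq1$. Since $O_p(G)=1$, the normalizer $N_G(Q)$ is a proper subgroup.

Let $g\in G\setminus N_G(Q)$ and let $X\in\N_g$ be simple. Some simple $A$-bimodule $Y$ contains $X$, and then it contains $q\otimes X\otimes q'$ for all $q,q'\in Q$. So the dimension of $Y$ in $\C$ is at least
\begin{equation*}\frac{|QgQ|}{|Q|}\dim X\geq p\dim X.\end{equation*}
Hence $X$ is invertible. The complement of a proper subgroup generates $G$, so these objects $X$ generate $\N$. Thus $\N$ is pointed, and (ii) holds with $\Gamma=G(\N)$.

Finally, a nilpotent category equal to its adjoint subcategory is $\vect$. \end{proof}

\subsection{Few invertible objects}

\begin{proposition}\label{small} Suppose that $\C$ is not pointed and that $p^2$ does not divide $|G(\C)|$. Then $\C\simeq\C(G,\omega,\mathbb Z_p,\alpha)$, and $p^2$ does not divide $|G|$. If $|G(\C)|=p$, then $G$ is a Frobenius group with complement $\mathbb Z_p$, and $\C$ is solvable. \end{proposition}

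\begin{proof} Suppose that $p^2$ divides $\dim\C$. By Corollary \ref{frobenius} and (F1), $\C$ has a fusion subcategory of dimension $p^2$. Its degrees are powers of $p$ smaller than $p$, so it is pointed. This contradicts the hypothesis. Hence $p^2$ does not divide $\dim\C=|G|\dim\N_1$.

If $\dim\N_1=p$, then $Q=1$ and $\C\simeq\N$ is pointed by (F2), which is excluded. So $\N_1=\vect$, $\N\simeq\C(G,\omega)$ and $|Q|=p$. The last assertion now follows from \cite[Lemma 4.1 and Corollary 5.4]{NP}. \end{proof}

We conclude by removing the additional hypotheses from \cite[Theorem 1.2 (iv)]{NP}.

\begin{corollary}\label{hopf} Let $H$ be a semisimple Hopf algebra whose irreducible representations have $p$-power dimensions. If $|G(H^*)|=p$, then $H^*$ is nilpotent, that is, $\Rep H^*$ is a nilpotent category. \end{corollary}

\begin{proof} If $H$ is commutative, then $H^*\simeq k\mathbb Z_p$. Otherwise, Proposition \ref{small} gives $\Rep H\simeq\C(G,\omega,\mathbb Z_p,\alpha)$, where $G$ is a Frobenius group with complement $\mathbb Z_p$.

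By \cite{ostrik}, the forgetful functor of $\Rep H$ corresponds to a pair $(F,\beta)$, where $F$ is a subgroup with $G=\mathbb Z_pF$, and $F\cap\mathbb Z_p$ carries a non-degenerate $2$-cocycle. Hence $F\cap\mathbb Z_p=1$. So $F$ has index $p$ and order prime to $p$, and it is the Frobenius kernel. In particular, $F$ is normal, and it is nilpotent by Thompson's theorem.

Up to reversing the tensor product, $\Rep H^*$ is the dual of $\Rep H$ with respect to the forgetful functor, namely $\C(G,\omega,F,\beta)$. This category is nilpotent, because the normal closure of $F$ in $G$ is nilpotent \cite[Corollary 4.3]{GNa}. \end{proof}

\end{document}
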